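\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\begin{document}

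\title[Sparse Equidistribution of Hecke Points]{Sparse Equidistribution of Hecke Points and Continued Fractions beyond the Weyl Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and let $a$ range over a coset of a subgroup $H$ of $\F_p^{\times}$. The Hecke points $(a + i)/p$ are expected to equidistribute on the modular surface whenever $|H|$ exceeds a fixed power of $p$. Burgess-type subconvex bounds give this for $|H| \geq p^{7/8 + \e}$, and Weyl-type bounds would give it for $|H| \geq p^{5/6 + \e}$.

We prove equidistribution unconditionally for $|H| \geq p^{23/28 + \e}$, at every height along the associated divergent geodesics that stays away from their two ends. It follows that, in this range, the continued fraction of $a/p$ has the expected length and obeys the Gauss--Kuzmin law for almost every $a$ in every coset.

The proof amplifies the whole coset at once, with no reduction to individual $L$-functions. The resulting correlation sums are estimated on average by a sixth moment of hypergeometric sums over $\F_p$.
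\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke Points and Divergent Geodesics}

Let $G \coloneqq \PSL_2(\R)$, viewed as the group of real matrices of positive determinant modulo scalars, and let $\Gamma \coloneqq \PSL_2(\Z)$. The quotient $X \coloneqq \Gamma \backslash G$ is the unit tangent bundle of the modular surface; we write $\mu$ for its invariant probability measure. For a prime $p$, a residue class $a \in \F_p$, and $y > 0$, put
\[P_a(y) \coloneqq \Gamma n\left(\frac{a}{p}\right) d(y), \qquad n(x) \coloneqq \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}, \qquad d(y) \coloneqq \begin{pmatrix} y & 0 \\ 0 & 1 \end{pmatrix}.\]
The point $P_a(y)$ lies above $\frac{a}{p} + iy$, so that $y = \frac{1}{p}$ gives the Hecke points. For $a \neq 0$, the geodesic $y \mapsto P_a(y)$ leaves the cusp at $y = 1$ and returns to it for good at $y = p^{-2}$. Its path in between encodes the continued fraction of $\frac{a}{p}$.

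When $a$ runs over all of $\F_p^{\times}$, these points equidistribute because of the spectral gap of the Hecke operator $T_p$. We study the same question when $a$ is confined to a coset of a subgroup.

\subsection{Equidistribution over Multiplicative Subgroups}

\begin{theorem}
\label{thm:points}
Fix $\delta \in [0,\frac{5}{28})$. For each prime $p$, let $bH$ be a coset of a subgroup $H$ of $\F_p^{\times}$ of index at most $p^{\delta}$, and let $y = y_p$ satisfy $y \to 0$ and $p^2 y \to \infty$. Then for every $F \in C_c(X)$,
\[\lim_{p \to \infty} \frac{1}{|H|} \sum_{a \in bH} F(P_a(y)) = \int_X F \, d\mu.\]
\end{theorem}

One expects this to hold for every $\delta < 1$. That is the analogue for the split torus of the sparse equidistribution conjecture of Michel and Venkatesh \cite[Conjecture 1]{MV06} (see also \cite{Ven10}). We do not prove the full conjecture; Theorem \ref{thm:points} enlarges the range in which it is known.

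The usual approach expands the indicator function of $bH$ in Dirichlet characters $\chi$, after which the Weyl sums become integrals of twisted $L$-functions. A bound $L(\frac{1}{2} + it, f \otimes \chi) \ll_{f,t} p^{\alpha + \e}$, with polynomial dependence on $t$, then yields the range $\delta < \frac{1}{2} - \alpha$. The Burgess exponent $\alpha = \frac{3}{8}$ of Bykovski\u{\i} \cite{Byk96} and of Blomer and Harcos \cite{BH08} gives $\delta < \frac{1}{8}$. The Weyl exponent $\alpha = \frac{1}{3}$ would give $\delta < \frac{1}{6}$. It holds for Eisenstein series by work of Petrow and Young \cite{PY20}, but to our knowledge it is not known for a cusp form twisted by an arbitrary character of prime conductor. To reach Theorem \ref{thm:points} by this route, one would need $\alpha = \frac{9}{28}$, which is smaller than the Weyl exponent.

\subsection{Continued Fractions}

Write $\frac{a}{p} = [0;a_1,\ldots,a_n]$ with $0 < a < p$ and $a_n \geq 2$. For an interval $I \subset (0,1)$, let
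\[N_I\left(\frac{a}{p}\right) \coloneqq \#\{0 \leq j < n : [0;a_{j + 1},\ldots,a_n] \in I\}.\]
The choice $I = (0,1)$ gives the length $n$. Other choices count, up to $O(1)$, the occurrences of a given block of partial quotients.

\begin{theorem}
\label{thm:cf}
Fix $\delta \in [0,\frac{5}{28})$, an interval $I \subset (0,1)$, and $\eta > 0$. For each prime $p$, let $bH$ be a coset of a subgroup of $\F_p^{\times}$ of index at most $p^{\delta}$. Then as $p \to \infty$, all but $o(|H|)$ elements $a \in bH$ satisfy
\[\left|\frac{1}{\log p} N_I\left(\frac{a}{p}\right) - \frac{12}{\pi^2} \int_I \frac{dx}{1 + x}\right| \leq \eta.\]
\end{theorem}

Heilbronn \cite{Hei69} determined the mean length over all reduced numerators, and Kim and Lee \cite{KL26} have recently proven a central limit theorem in that setting. David and Shapira \cite{DS18} obtained the Gauss--Kuzmin law by an entropy argument, which applies to arbitrary sets of $p^{1 - o(1)}$ numerators. For subgroups of size at least $p^{7/8 + \e}$, upper bounds for the partial quotients were given by Moshchevitin and Ushanov \cite{MU10} and by Chang \cite{Cha11}.

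\subsection{An Outline of the Proofs}

\subsubsection{Amplification}

Let $\kappa$ be the index of $H$ and let $K$ be the indicator function of $bH$ minus its mean. We regard a form of level $1$ as a form of level $p$ and amplify it by Hecke operators $T_{\ell}$ with $\ell \asymp L$. This bounds a Weyl sum in terms of the correlation sums
\[\CC(\gamma) = \sum_{x \in \Pb^1(\F_p)} K(x) K(x\gamma)\]
for about $L^4$ integer matrices $\gamma$. The device is due to Fouvry, Kowalski, and Michel \cite{FKM15a}, following \cite{Byk96}. We give a short geometric version of it in the manner of Iwaniec and Sarnak \cite{IS95}. The diagonal terms force $L$ to exceed $\kappa$. Weil's bound $\CC(\gamma) \ll \sqrt{p}$ then leads to the range $\delta < \frac{1}{6}$ and no further.

\subsubsection{Improving on Weil's Bound}

The new step is an estimate for $\CC(\gamma)$ on average. Since $K$ is $H$-invariant, $\CC(\gamma)$ depends for generic $\gamma$ only on a cross-ratio $\tau \in \F_p$ and two cosets of $H$. It is an average of about $\kappa^2$ hypergeometric sums in $\tau$, and these are nearly independent because their monodromy groups contain $\SL_2$. Our matrices give about $L^4$ different cross-ratios, so a sixth moment over all $\tau$ shows that Weil's bound is rarely close to the truth. Upper triangular matrices have no cross-ratio and become numerous as $y$ grows, so they need a separate argument.

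\section{Automorphic Preliminaries}

Throughout, $\ell$ and $\ell'$ denote primes, $p$ is a sufficiently large prime, and $e(x) \coloneqq e^{2\pi i x}$. The quantity $\e > 0$ is arbitrarily small, and implied constants may depend on it.

\subsection{The Height Function}

Let $\Ht(g) \coloneqq \max_{\gamma \in \Gamma} \Im(\gamma g i)$. It satisfies
\begin{equation}
\label{eqn:height}
\Ht(g) \leq \max\left\{\Im(gi), \frac{1}{\Im(gi)}\right\}, \qquad \int_{\Ht \leq T} \Ht \, d\mu \ll \log T \quad (T \geq 2).
\end{equation}
An element of $\Gamma$ with lower left entry $c \geq 1$ can move $x + iy$ above height $1$ only if $c \leq y^{-1/2}$. For bounded $y$, unfolding therefore gives
\begin{equation}
\label{eqn:horocycle}
\int_0^1 \Ht(n(x) d(y)) \, dx \ll 1 + \sum_{c \leq y^{-1/2}} c \int_{\R} \frac{y \, dx}{c^2 (x^2 + y^2)} \ll \log\left(2 + \frac{1}{y}\right).
\end{equation}

\subsection{Hecke Eigenfunctions}

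Let $\MM_{\ell}$ be the set of integer matrices of determinant $\ell$ modulo $\pm 1$. We call a continuous function $\phi$ on $X$ a \emph{Hecke eigenfunction} if there are real numbers $\lambda(\ell)$ such that, for every prime $\ell$,
\begin{equation}
\label{eqn:Hecke}
\sum_{M \in \Gamma \backslash \MM_{\ell}} \phi(Mg) = \sqrt{\ell} \, \lambda(\ell) \phi(g).
\end{equation}

We use two families; see \cite{Iwa02} for background. The cuspidal subspace of $L^2(X)$ has an orthogonal basis of Hecke cusp forms of all even weights. They decay rapidly at the cusp and satisfy $|\lambda(\ell)| \leq 2\ell^{7/64}$ \cite[Appendix 2]{Kim03}. The Eisenstein series $E_k(g,\frac{1}{2} + it)$ of even weight $k$ has $\lambda(\ell) = 2\cos(t \log \ell)$, and its Fourier expansion shows that
\begin{equation}
\label{eqn:Eis}
E_k\left(g,\tfrac{1}{2} + it\right) \ll_k (1 + |t|)^{O_k(1)} \Ht(g)^{1/2}.
\end{equation}

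\begin{lemma}
\label{lem:amplifier}
Let $\Lambda_{\phi}(L) \coloneqq \sum_{L < \ell \leq 2L} |\lambda(\ell)|$. For large $L$, we have $\Lambda_{\phi}(L) \gg_{\phi} L^{1 - \e}$ if $\phi$ is a Hecke cusp form, and $\Lambda_{\phi}(L) \gg L^{1 - \e}$ uniformly for Eisenstein series with $|t| \leq \sqrt{L}$.
\end{lemma}

\begin{proof}
For a cusp form, the Rankin--Selberg prime number theorem \cite{LY07} gives $\sum_{L < \ell \leq 2L} \lambda(\ell)^2 \gg L/\log L$. Rankin--Selberg theory for the symmetric square lift \cite{GJ78} gives $\sum_{L < \ell \leq 2L} \lambda(\ell)^4 \ll L^{1 + \e}$. The claim follows from H\"{o}lder's inequality.

For an Eisenstein series with $|t| \log 2L \leq 1$, every term is at least $1$. For larger $|t|$, the set of $x \in [L,2L]$ with $|\cos(t \log x)| \leq (\log L)^{-3}$ consists of $O(1 + |t|)$ intervals of length $O(L |t|^{-1} (\log L)^{-3})$. These contain $O(L (\log L)^{-2})$ integers, so $\Lambda_{\phi}(L) \gg L (\log L)^{-4}$.
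\end{proof}

\subsection{The Weyl Criterion}

For a real-valued $\omega \in C_c^{\infty}(G)$ and a function $\phi$ on $X$, write
\[\phi_{\omega}(g) \coloneqq \int_G \phi(gh) \omega(h) \, dh.\]
This operation preserves \eqref{eqn:Hecke}, as well as bounds of the form $\phi \ll \Ht^{1/2}$.

\begin{lemma}
\label{lem:Weyl}
Let $\sigma$ be a finite signed measure on $X$. Suppose that $\int_X \phi_{\omega} \, d\sigma = 0$ for every $\omega$ whenever $\phi$ is a Hecke cusp form or a compactly supported incomplete Eisenstein series of even weight. Then $\sigma = 0$.
\end{lemma}

\begin{proof}
We have $\int_X \phi_{\omega} \, d\sigma = \int_X \phi(g) u(g) \, dg$, where $u(g) \coloneqq \int_X \sum_{\gamma \in \Gamma} \omega(x^{-1} \gamma g) \, d\sigma(x)$. The function $u$ and all its derivatives are $O(\Ht)$. Its constant term vanishes by hypothesis, so it decays rapidly and lies in the cuspidal subspace. It is also orthogonal to that subspace, so $u = 0$. As $\omega$ is arbitrary, $\sigma = 0$.
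\end{proof}

\section{Correlation Sums}

Let $H$ have index $\kappa$, and let $H^{\perp}$ be the group of $\kappa$ characters of $\F_p^{\times}$ that are trivial on $H$. All multiplicative characters vanish at $0$. Define
\begin{equation}
\label{eqn:K}
K(a) \coloneqq \frac{1}{\kappa} \sum_{\chi \in H^{\perp} \setminus \{1\}} \overline{\chi}(b) \chi(a).
\end{equation}
Thus $K = \mathbf{1}_{bH} - \frac{1}{\kappa}$ on $\F_p^{\times}$. In particular, $K$ is real and $H$-invariant, and $\sum_a K(a)^2 \leq |H|$.

We identify $a$ with the row vector $(1 : a) \in \Pb^1(\F_p)$ and set $K((0 : 1)) \coloneqq 0$. For $\gamma = \begin{psmallmatrix} A & B \\ C & D \end{psmallmatrix} \in \GL_2(\F_p)$, let
\[\CC(\gamma) \coloneqq \sum_{x \in \Pb^1(\F_p)} K(x) K(x\gamma) = \sum_{a \in \F_p} K(a) K\left(\frac{B + aD}{A + aC}\right).\]

\subsection{Matrices with a Zero Entry}

The Cauchy--Schwarz inequality gives $|\CC(\gamma)| \leq |H|$ for all $\gamma$. If exactly one entry of $\gamma$ vanishes, then inserting \eqref{eqn:K} expresses $\CC(\gamma)$ as $\kappa^{-2}$ times a sum of fewer than $\kappa^2$ Jacobi sums with unimodular coefficients. Each involves a nontrivial character, so
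\begin{equation}
\label{eqn:Jacobi}
|\CC(\gamma)| \leq \sqrt{p}.
\end{equation}
For upper triangular matrices we need a little more.

\begin{lemma}
\label{lem:triangular}
For $A,D \in \F_p^{\times}$ and $1 \leq R < \sqrt{p}$,
\[\sum_{0 < |B| \leq R} \left|\CC\begin{pmatrix} A & B \\ 0 & D \end{pmatrix}\right| \ll p^{\frac{1}{2} + \e} \left(R \kappa^{-\frac{1}{4}} + R^{\frac{1}{2}} p^{\frac{1}{8}}\right).\]
\end{lemma}

\begin{proof}
Write $\CC(B)$ for the correlation sum. It is an additive convolution of two dilates of $K$. By \eqref{eqn:K} and the evaluation of Gauss sums, $|\sum_a K(a) e(ra/p)| \leq \sqrt{p}$ for all $r$. Parseval's identity therefore gives $\sum_{B \in \F_p} \CC(B)^2 \leq p|H|$. The substitution $a \mapsto ha$ shows that $\CC(hB) = \CC(B)$ for $h \in H$, whence
\[\sum_{B \in \F_p^{\times}/H} \CC(B)^2 \leq p.\]
By the Cauchy--Schwarz inequality, the sum in the lemma is at most $(2RNp)^{1/2}$, where $N$ is the largest number of integers $0 < |B| \leq R$ in one coset of $H$.

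We bound $N$ by taking products, as in \cite{BKS08}. The $N^2$ pairwise products lie in a single coset and have absolute value at most $R^2$, and each integer arises $O(p^{\e})$ times. The P\'{o}lya--Vinogradov inequality gives $N^2 \ll p^{\e} (R^2/\kappa + \sqrt{p})$, and the lemma follows.
\end{proof}

\subsection{Hypergeometric Sums}

Suppose now that $ABCD \neq 0$, and let $\tau \coloneqq AD/BC \in \F_p \setminus \{0,1\}$. The substitution $a = -At/C$ shows that $\CC(\gamma) = \CC(\tau; -A/C, B/A)$, where
\[\CC(\tau;u,v) \coloneqq \sum_{t \in \F_p} K(ut) K\left(v \frac{1 - \tau t}{1 - t}\right).\]
This depends on $u$ and $v$ only modulo $H$. By \eqref{eqn:K},
\begin{equation}
\label{eqn:expansion}
\CC(\tau;u,v) = \frac{1}{\kappa^2} \sum_{\chi,\psi \in H^{\perp} \setminus \{1\}} \chi\left(\frac{u}{b}\right) \psi\left(\frac{v}{b}\right) S_{\chi,\psi}(\tau), \qquad S_{\chi,\psi}(\tau) \coloneqq \sum_{t \in \F_p} \chi(t) \overline{\psi}(1 - t) \psi(1 - \tau t).
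\end{equation}

We need the following case of Katz's theory of hypergeometric sheaves. Fix a prime $l \neq p$ and an isomorphism of $\overline{\Q}_l$ with $\mathbb{C}$, and let $U \coloneqq \Pb^1 \setminus \{0,1,\infty\}$ over $\F_p$.

\begin{theorem}[{\cite[Theorem 8.4.2]{Kat90}}]
\label{thm:Katz}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be characters of $\F_p^{\times}$ with $\alpha_i \neq \beta_j$ for all $i,j$. There is a geometrically irreducible lisse $\overline{\Q}_l$-sheaf on $U$ of rank $2$, tamely ramified and pure of weight $3$, with trace function $-\Hyp(\tau)$, where
\[\Hyp(\tau) \coloneqq \sum_{x_1 x_2 = \tau y_1 y_2} \alpha_1(x_1) \alpha_2(x_2) \overline{\beta_1}(y_1) \overline{\beta_2}(y_2) \, e\left(\frac{x_1 + x_2 - y_1 - y_2}{p}\right).\]
Its semisimplified local monodromy is given by the Kummer characters $\alpha_1,\alpha_2$ at $0$ and $\beta_1,\beta_2$ at $\infty$. If $\alpha_1 \alpha_2 = \beta_1 \beta_2$, its local monodromy at $1$ is unipotent and nontrivial.
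\end{theorem}

Call two pairs of characters $(\chi,\psi)$ and $(\chi',\psi')$ \emph{equivalent} if
\[\chi' \overline{\psi'} \in \{\chi \overline{\psi}, \overline{\chi} \psi\} \quad \text{and} \quad \chi' \psi' \in \{\chi \psi, \overline{\chi \psi}\}.\]
Each equivalence class has at most $8$ elements. The next lemma is an instance of the Goursat--Kolchin--Ribet method for sums of products; compare \cite[Section 1.8]{Kat90} and \cite{FKM15b}.

\begin{lemma}
\label{lem:products}
Let $(\chi_i,\psi_i)$, $1 \leq i \leq 6$, be pairs of nontrivial characters. Then
\[\left|\sum_{\tau \neq 0,1} \prod_{i = 1}^{6} S_{\chi_i,\psi_i}(\tau)\right| \leq 64 p^4.\]
If some pair is equivalent to none of the other five, the bound improves to $64 p^{7/2}$.
\end{lemma}

\begin{proof}
For nontrivial $\chi$ and $\psi$, take
\[(\alpha_1,\alpha_2;\beta_1,\beta_2) = (1,\overline{\chi} \psi;\psi,\overline{\chi}).\]
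Then $\alpha_i \neq \beta_j$ and $\alpha_1 \alpha_2 = \beta_1 \beta_2$. Put $x_1 = \tau t y_1$ and $x_2 = y_2/t$, and let $g(\cdot)$ denote the Gauss sum. The sum over $y_1$ is $g(\overline{\psi}) \psi(\tau t - 1)$, and the sum over $y_2$ is $g(\psi) \chi(t) \overline{\psi}(1 - t)$. Since $g(\psi) g(\overline{\psi}) = \psi(-1) p$, we find that $\Hyp(\tau) = p S_{\chi,\psi}(\tau)$. Hence $|S_{\chi,\psi}(\tau)| \leq 2\sqrt{p}$, which gives the first bound.

Let $\HH_i$ be the sheaf attached in this way to $(\chi_i,\psi_i)$. Its geometric monodromy group is an irreducible algebraic subgroup of $\GL_2$ with a nontrivial unipotent element, so it contains $\SL_2$. The trace zero adjoint sheaf $\Ad \HH_i$ has local characters $1,(\chi_i \overline{\psi_i})^{\pm 1}$ at $0$ and $1,(\chi_i \psi_i)^{\pm 1}$ at $\infty$. Thus $\Ad \HH_i$ and $\Ad \HH_j$ can be geometrically isomorphic only if the two pairs are equivalent.

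Let $\mathbf{G}$ be the geometric monodromy group of $\bigoplus_i \HH_i$, which is reductive. The derived algebra $\mathfrak{g}$ of its Lie algebra is semisimple and surjects onto $\mathfrak{sl}(\HH_i)$ for each $i$. Exactly one simple ideal $\mathfrak{a}_i$ of $\mathfrak{g}$ acts nontrivially on $\HH_i$. This ideal is $\mathbf{G}$-stable, being the complementary ideal to a $\mathbf{G}$-stable kernel, and it is isomorphic to $\Ad \HH_i$ as a representation of $\mathbf{G}$.

Suppose that the first pair is equivalent to none of the others. Then $\mathfrak{a}_1 \neq \mathfrak{a}_j$ for $j \geq 2$. So $\mathfrak{a}_1$ acts as $\mathfrak{sl}_2$ on $\HH_1$ and trivially on the other factors, and $\HH \coloneqq \bigotimes_i \HH_i$ has no nonzero geometric coinvariants. Therefore $H_c^2(U_{\overline{\F}_p},\HH) = 0$, and $H_c^0$ vanishes because $U$ is affine. As $\HH$ is tame of rank $64$ and $U$ has Euler characteristic $-1$, the space $H_c^1$ has dimension $64$. Its weights are at most $19$ by Deligne's theorem \cite[Th\'{e}or\`{e}me 3.3.1]{Del80}. The trace formula bounds our sum by $p^{-6} \cdot 64 p^{19/2}$.
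\end{proof}

\begin{proposition}
\label{prop:sixth}
We have
\[\sum_{\tau \neq 0,1} \ \sum_{u,v \in \F_p^{\times}/H} \CC(\tau;u,v)^6 \ll p^{\frac{7}{2}} + \frac{p^4}{\kappa^4}.\]
\end{proposition}

\begin{proof}
By \eqref{eqn:expansion} and orthogonality in $u$ and $v$, the left-hand side equals
\[\frac{1}{\kappa^{10}} \sum_{\substack{\chi_i,\psi_i \in H^{\perp} \setminus \{1\} \\ \chi_1 \cdots \chi_6 = \psi_1 \cdots \psi_6 = 1}} \ \sum_{\tau \neq 0,1} \prod_{i = 1}^{6} S_{\chi_i,\psi_i}(\tau).\]
There are at most $\kappa^{10}$ tuples in the outer sum. A tuple in which every pair is equivalent to another meets at most three equivalence classes, so there are $O(\kappa^6)$ such tuples. Now apply Lemma \ref{lem:products}.
\end{proof}

\subsection{Averaging over Integer Matrices}

From now on, we set
\begin{equation}
\label{eqn:L}
L \coloneqq p^{\frac{5}{28}} \quad \text{and assume that} \quad \kappa \leq L.
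\end{equation}
Given a constant $c \geq 1$ and $1 \leq Y \leq L$, let $\GG$ be the set of integer matrices $\begin{psmallmatrix} A & B \\ C & D \end{psmallmatrix}$ of determinant $\ell \ell'$, for some primes $\ell,\ell' \in (L,2L]$, such that
\[|A|,|D| \leq cL, \qquad |B| \leq cYL, \qquad |C| \leq cL/Y.\]
These matrices are invertible modulo $p$, and an entry vanishes modulo $p$ only if it is zero.

\begin{proposition}
\label{prop:average}
We have $\sum_{\gamma \in \GG} |\CC(\gamma)| \ll_c p^{\e} L^2 |H|$.
\end{proposition}

\begin{proof}
There are $O(L^2)$ matrices in $\GG$ with two zero entries, and they contribute $O(L^2 |H|)$. There are $O(L^3)$ whose only zero entry is $A$, $B$, or $D$, and they contribute $O(L^3 \sqrt{p})$ by \eqref{eqn:Jacobi}. If $C$ is the only zero entry, there are $O(L^2)$ choices of $(A,D)$. Lemma \ref{lem:triangular} with $R = cL^2$ bounds this contribution by
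\begin{equation}
\label{eqn:triangularpart}
\ll p^{\e} \left(L^4 p^{\frac{1}{2}} \kappa^{-\frac{1}{4}} + L^3 p^{\frac{5}{8}}\right).
\end{equation}

Let $r(\tau)$ be the number of $\gamma \in \GG$ with no zero entry and $AD \equiv \tau BC \pmod{p}$. Then $\sum_{\tau} r(\tau)^2$ counts pairs of such matrices with
\[ADB'C' \equiv A'D'BC \pmod{p}.\]
Both sides are nonzero integers of size $O(L^4) = o(p)$, so they are equal. The divisor bound gives $\sum_{\tau} r(\tau)^{6/5} \leq \sum_{\tau} r(\tau)^2 \ll p^{\e} L^4$. By H\"{o}lder's inequality and Proposition \ref{prop:sixth}, the matrices with no zero entry contribute at most
\begin{equation}
\label{eqn:genericpart}
\sum_{\tau \neq 0,1} r(\tau) \max_{u,v} |\CC(\tau;u,v)| \ll p^{\e} L^{\frac{10}{3}} \left(p^{\frac{7}{12}} + p^{\frac{2}{3}} \kappa^{-\frac{2}{3}}\right).
\end{equation}

Divide the four terms in \eqref{eqn:triangularpart} and \eqref{eqn:genericpart} by $p^{1 + \e} L^2/\kappa \asymp p^{\e} L^2 |H|$. Each quotient increases with $\kappa$, and at $\kappa = L$ they equal
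\[L^{\frac{11}{4}} p^{-\frac{1}{2}} = p^{-\frac{1}{112}}, \qquad L^2 p^{-\frac{3}{8}} = p^{-\frac{1}{56}}, \qquad L^{\frac{7}{3}} p^{-\frac{5}{12}} = 1, \qquad L^{\frac{5}{3}} p^{-\frac{1}{3}} = p^{-\frac{1}{28}}.\]
The term $L^3 \sqrt{p}$ is smaller than the second term in \eqref{eqn:triangularpart}, so the proof is complete.
\end{proof}

\section{Weyl Sums}

Let $\phi$ be a Hecke eigenfunction with $|\phi| \leq \Ht^{1/2}$, and fix $\omega$; implied constants may depend on $\omega$ but not on $\phi$. We study the Weyl sum
\[W(\phi,y) \coloneqq \sum_{a \in \F_p} K(a) \phi_{\omega}(P_a(y)).\]

\begin{proposition}
\label{prop:Weylsum}
Assume \eqref{eqn:L} and that $\Lambda_{\phi}(L) > 0$. Uniformly for $\frac{1}{p} \leq y \leq 1$,
\[\frac{W(\phi,y)}{|H|} \ll \left(1 + \frac{L}{\Lambda_{\phi}(L)}\right) \kappa^{\frac{1}{2}} p^{-\frac{5}{56} + \e}.\]
\end{proposition}

We write $y = Y/p$ and treat the ranges $Y \geq L$ and $Y \leq L$ in turn.

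\subsection{High Horocycles}

\begin{lemma}
\label{lem:high}
For $L \leq Y \leq p$, we have $|W(\phi,y)|^2 \ll p^{1 + \e} |H|/L$.
\end{lemma}

\begin{proof}
With $\Gamma_{\infty} \coloneqq n(\Z)$, we have
\[W(\phi,y) = \int_{\Gamma_{\infty} \backslash G} \phi(g) \sum_{a \in \Z} K(a) \, \omega\left(d(y)^{-1} n\left(-\frac{a}{p}\right) g\right) dg.\]
The integrand is supported where $\Im(gi) \asymp y$. By \eqref{eqn:horocycle}, the integral of $|\phi|^2$ over this region is $O(y^{-1} \log p)$. Two terms $a$ and $a + B$ of the inner sum have overlapping supports only if $B \ll Y$. The integral of the square of the inner sum is thus
\[\ll \sum_{B \ll Y} |\CC(n(B))| \ll |H| + Y\sqrt{p},\]
by \eqref{eqn:Jacobi} and the fact that $p \mid B$ for only $O(1)$ values of $B$. The Cauchy--Schwarz inequality gives $|W(\phi,y)|^2 \ll (p|H|/Y + p^{3/2}) \log p$. This suffices, since $L\sqrt{p} \ll |H|$ by \eqref{eqn:L}.
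\end{proof}

\subsection{Amplification}

For $x \in \Pb^1(\F_p)$, choose $\sigma \in \Gamma$ with $x = (1 : 0)\sigma$ and set
\[\Phi_x(g) \coloneqq \phi(d(1/p) \sigma g).\]
The stabiliser of $(1 : 0)$ is the group $\Gamma^0(p)$ of matrices with $p \mid B$, and $d(1/p) \Gamma^0(p) d(p) = \Gamma_0(p)$. Hence $\Phi_x$ does not depend on the choice of $\sigma$. For all $\sigma \in \Gamma$ and $a \in \F_p$,
\[\Phi_x(\sigma g) = \Phi_{x\sigma}(g), \qquad \Phi_{(1 : a)}(d(Y) h) = \phi(P_a(y) h).\]
We also have, for $\ell \neq p$,
\begin{equation}
\label{eqn:vectorHecke}
\sum_{M \in \Gamma \backslash \MM_{\ell}} \Phi_{xM^{-1}}(Mg) = \sqrt{\ell} \, \lambda(\ell) \Phi_x(g).
\end{equation}
Indeed, both sides are unchanged by $(x,g) \mapsto (x\sigma^{-1},\sigma g)$, so we may take $x = (1 : 0)$. Choose upper triangular representatives $M$ with upper right entry divisible by $p$. These fix $x$, and their conjugates by $d(1/p)$ again represent $\Gamma \backslash \MM_{\ell}$. Thus \eqref{eqn:vectorHecke} reduces to \eqref{eqn:Hecke}.

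\begin{lemma}
\label{lem:low}
For $1 \leq Y \leq L$, we have $\Lambda_{\phi}(L)^2 |W(\phi,y)|^2 \ll p^{1 + \e} L |H|$.
\end{lemma}

\begin{proof}
Put $\omega_Y(g) \coloneqq \omega(d(Y)^{-1} g)$, so that
\[W(\phi,y) = \int_G \omega_Y(g) \sum_x K(x) \Phi_x(g) \, dg.\]
Insert \eqref{eqn:vectorHecke}, replace $(x,g)$ by $(xM,M^{-1} g)$, and fold the integral onto a fundamental domain $\FF$ for $\Gamma \backslash G$. Summing over $\ell$ with the weights $\sgn \lambda(\ell)/\sqrt{\ell}$, we obtain
\begin{equation}
\label{eqn:amplified}
\Lambda_{\phi}(L) W(\phi,y) = \int_{\FF} \sum_x \Phi_x(g) \Theta_x(g) \, dg,
\end{equation}
where
\[\Theta_x(g) \coloneqq \sum_{L < \ell \leq 2L} \frac{\sgn \lambda(\ell)}{\sqrt{\ell}} \sum_{M \in \MM_{\ell}} K(xM) \omega_Y(M^{-1} g).\]
We apply the Cauchy--Schwarz inequality to \eqref{eqn:amplified} on the support of $\Theta$.

If $\Theta_x(g) \neq 0$, then $d(1/p) \sigma g \in M'' d(Y) \supp \omega$ for an integer matrix $M''$ of determinant $p\ell$. Taking $M''$ to be upper triangular modulo $\Gamma$, we see from \eqref{eqn:height} that this point has height at most $p^2$. Since $\Gamma_0(p)$ has index $p + 1$ in $\Gamma$,
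\begin{equation}
\label{eqn:Phinorm}
\int_{\FF} \sum_{x : \Theta_x(g) \neq 0} |\Phi_x(g)|^2 \, dg \ll (p + 1) \int_{\Ht \leq p^2} \Ht \, d\mu \ll p \log p.
\end{equation}

Opening the square and unfolding gives
\[\int_{\FF} \sum_x \Theta_x(g)^2 \, dg \leq \frac{1}{L} \sum_{\ell,\ell'} \sum_{M \in \Gamma \backslash \MM_{\ell}} \sum_{M' \in \MM_{\ell'}} |\CC(M^{-1} M')| \int_G \left|\omega_Y(M^{-1} g) \omega_Y(M'^{-1} g)\right| dg.\]
The matrix $\gamma \coloneqq \ell M^{-1} M'$ is integral of determinant $\ell \ell'$, and $\CC(M^{-1} M') = \CC(\gamma)$. The integral is $O(1)$. It vanishes unless $d(Y)^{-1} \gamma d(Y)$ lies in a fixed compact subset of $G$, in which case $\gamma \in \GG$ for a constant $c$ depending only on $\omega$.

For given $\ell$, a matrix $\gamma$ arises once for each $M \in \Gamma \backslash \MM_{\ell}$ with $M\gamma \equiv 0 \pmod{\ell}$. These classes correspond to the lines in the left kernel of $\gamma$ modulo $\ell$. There is exactly one such line, unless $\ell = \ell'$ and $\gamma = \ell \gamma_1$ with $\gamma_1 \in \Gamma$, when there are $\ell + 1$. The possible $\gamma_1$ are the translations $n(B)$ with $B \ll Y$ together with $O(1)$ others. By Proposition \ref{prop:average} and \eqref{eqn:Jacobi},
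\[\int_{\FF} \sum_x \Theta_x(g)^2 \, dg \ll \frac{1}{L} \sum_{\gamma \in \GG} |\CC(\gamma)| + L\left(|H| + Y\sqrt{p}\right) \ll p^{\e} L |H|.\]
Together with \eqref{eqn:amplified} and \eqref{eqn:Phinorm}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Weylsum}]
Combine Lemmata \ref{lem:high} and \ref{lem:low}, using $p \asymp \kappa |H|$.
\end{proof}

\section{Proofs of Theorems \ref{thm:points} and \ref{thm:cf}}

\subsection{Equidistribution}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Let $a\overline{a} \equiv 1 \pmod{p}$ and $w \coloneqq \begin{psmallmatrix} 0 & -1 \\ 1 & 0 \end{psmallmatrix}$. The matrix $n(a/p) \begin{psmallmatrix} 0 & -1/p \\ p & 0 \end{psmallmatrix} n(\overline{a}/p)$ lies in $\Gamma$, so
\[P_a(y) = P_{-\overline{a}}\left(\frac{1}{p^2 y}\right) w.\]
As $a \mapsto -\overline{a}$ permutes the cosets of $H$, we may assume that $\frac{1}{p} \leq y \leq 1$.

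For a Hecke eigenfunction $\phi$, we have
\begin{equation}
\label{eqn:split}
\frac{1}{|H|} \sum_{a \in bH} \phi_{\omega}(P_a(y)) = \frac{W(\phi,y)}{|H|} + \frac{1}{p - 1} \sum_{a \in \F_p^{\times}} \phi_{\omega}(P_a(y)).
\end{equation}
The relation \eqref{eqn:Hecke} with $\ell = p$ evaluates the last sum as
\[\sqrt{p} \, \lambda(p) \phi_{\omega}(d(py)) - \phi_{\omega}(d(p^2 y)) - \phi_{\omega}(d(y)).\]
Fix $\theta$ with $0 < \theta < \frac{5}{56} - \frac{\delta}{2}$. By Proposition \ref{prop:Weylsum} and Lemma \ref{lem:amplifier}, the average \eqref{eqn:split} is $O_{\phi}(p^{-\theta})$ for a Hecke cusp form. Using \eqref{eqn:Eis} as well, it is
\[\ll_k (1 + |t|)^{O_k(1)} \left(p^{-\theta} + \sqrt{y}\right)\]
for $\phi = E_k(\cdot,\frac{1}{2} + it)$ with $|t| \leq \sqrt{L}$. The same bound holds trivially for $|t| > \sqrt{L}$ after enlarging the exponent, because $\Ht(P_a(y)) \leq p$.

By Mellin inversion, a smooth compactly supported incomplete Eisenstein series of weight $k$ equals its mean plus the integral of $E_k(\cdot,\frac{1}{2} + it)$ against a rapidly decaying function of $t$. Let $\nu$ be any weak-$*$ limit of the uniform probability measures on the points $P_a(y)$, $a \in bH$. The bounds above show that $\nu - \mu$ satisfies the hypothesis of Lemma \ref{lem:Weyl}, since the test functions there vanish at infinity. Hence $\nu = \mu$.
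\end{proof}

\subsection{From Geodesics to Continued Fractions}

We first express $N_I$ as a geodesic integral, using a form of the classical coding of the geodesic flow.

\begin{lemma}
\label{lem:coding}
There is a bounded, compactly supported, $\mu$-almost everywhere continuous function $F_I$ on $X$ such that
\[N_I\left(\frac{a}{p}\right) = \int_{p^{-2}}^{1} F_I(P_a(y)) \, \frac{dy}{y} + O(1), \qquad \int_X F_I \, d\mu = \frac{6}{\pi^2} \int_I \frac{dx}{1 + x}.\]
\end{lemma}

\begin{proof}
Let $\Omega \subset \SL_2(\R)$ consist of the matrices
\[\begin{pmatrix} r' & \mp s' \\ \pm r & s \end{pmatrix}, \qquad 0 < r < r', \quad 0 < s' < s, \quad \frac{s'}{s} \in I, \quad 0 \leq \log \frac{r'}{s} < 1.\]
Since $\frac{1}{2} < r's < 1$ on $\Omega$, this set is bounded, and its boundary has measure zero. Let $F_I(g)$ be the number of $\gamma \in \SL_2(\Z)$ with $\gamma g \in \Omega$.

Put $\alpha \coloneqq a/p$. A matrix $\gamma$ counted by $F_I(P_a(y))$ has rows $(q',-m')$ and $\pm(q,-m)$ with $0 < q < q'$, and
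\[\alpha = \frac{m' \xi + m}{q' \xi + q}, \qquad \xi \coloneqq \frac{s}{s'} > 1.\]
By \cite[Theorem 172]{HW08}, $m/q$ and $m'/q'$ are the $(j - 1)$-th and $j$-th convergents of $\alpha$ for some $j$, and $s'/s = [0;a_{j + 1},\ldots,a_n]$. Conversely, each $j$ with $2 \leq j < n$ gives such a pair of rows. The last condition defining $\Omega$ confines $\log y$ to an interval of length $1$, which begins at $y = |q\alpha - m|/q' \in [p^{-2},1]$. This proves the first identity.

The Haar measure $dr' \, ds' \, dr/r'$ gives $\SL_2(\Z) \backslash \SL_2(\R)$ the volume $\pi^2/6$. In the coordinates $r'$, $x = s'/s$, and $u = r/r'$, it equals $(1 + xu)^{-2} \, dx \, du \, dr'/r'$. Since $r'/s = r'^2 (1 + xu)$, the integral over $r'$ is $\frac{1}{2}$ for each of the two signs. Integrating over $u \in (0,1)$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
We use ergodicity as in \cite{DS18}. For a nonempty set $S \subset bH$, define a probability measure on $X$ by
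\[\nu_S(F) \coloneqq \frac{1}{2|S| \log p} \sum_{a \in S} \int_{p^{-2}}^{1} F(P_a(y)) \, \frac{dy}{y}.\]
Theorem \ref{thm:points} holds for arbitrary sequences $y_p$, so the convergence there is uniform for $p^{-2 + \e} \leq y \leq p^{-\e}$. It follows that $\nu_{bH} \to \mu$.

Suppose that the theorem fails. Then along a subsequence there are sets $S \subset bH$ with $|S| \gg |H|$ on which the difference in Theorem \ref{thm:cf} has a fixed sign and absolute value greater than $\eta$. The measures $\nu_S$ are bounded by a constant multiple of $\nu_{bH}$. Every limit of them is therefore a probability measure that is absolutely continuous with respect to $\mu$. Such a limit is invariant under the geodesic flow, so it equals $\mu$ by ergodicity. Lemma \ref{lem:coding} now shows that the mean of $N_I(a/p)/\log p$ over $S$ tends to $\frac{12}{\pi^2} \int_I \frac{dx}{1 + x}$, a contradiction.
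\end{proof}

\section{Questions}

\begin{question}
Can the range in Theorem \ref{thm:points} be extended to $\delta < \frac{1}{4}$?
\end{question}

A typical correlation sum has size $\sqrt{p}/\kappa$. If this were the average size over the matrices in $\GG$ with at most one zero entry, Proposition \ref{prop:average} would hold with $L = p^{1/4}$. To go further by this method, one would have to exploit the signs of the correlation sums.

\begin{question}
Does Theorem \ref{thm:points} hold for composite denominators?
\end{question}

The amplification step does not depend on primality in an essential way. The difficulty lies in Proposition \ref{prop:sixth}, since $H^{\perp}$ may then contain many imprimitive characters.

\begin{thebibliography}{FKM15b}

\bibitem[BH08]{BH08} V. Blomer and G. Harcos, Hybrid bounds for twisted $L$-functions, \emph{J. Reine Angew. Math.} \textbf{621} (2008), 53--79.

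\bibitem[BKS08]{BKS08} J. Bourgain, S. V. Konyagin, and I. E. Shparlinski, Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm, \emph{Int. Math. Res. Not.} (2008), rnn090.

\bibitem[Byk96]{Byk96} V. A. Bykovski\u{\i}, A trace formula for the scalar product of Hecke series and its applications, \emph{Zap. Nauchn. Sem. POMI} \textbf{226} (1996), 14--36.

\bibitem[Cha11]{Cha11} M.-C. Chang, Partial quotients and equidistribution, \emph{C. R. Math. Acad. Sci. Paris} \textbf{349} (2011), 713--718.

\bibitem[DS18]{DS18} O. David and U. Shapira, Equidistribution of divergent orbits and continued fraction expansion of rationals, \emph{J. Lond. Math. Soc.} \textbf{98} (2018), 149--176.

\bibitem[Del80]{Del80} P. Deligne, La conjecture de Weil. II, \emph{Publ. Math. IH\'{E}S} \textbf{52} (1980), 137--252.

\bibitem[FKM15a]{FKM15a} \'{E}. Fouvry, E. Kowalski, and Ph. Michel, Algebraic twists of modular forms and Hecke orbits, \emph{Geom. Funct. Anal.} \textbf{25} (2015), 580--657.

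\bibitem[FKM15b]{FKM15b} \'{E}. Fouvry, E. Kowalski, and Ph. Michel, A study in sums of products, \emph{Philos. Trans. Roy. Soc. A} \textbf{373} (2015), 20140309.

\bibitem[GJ78]{GJ78} S. Gelbart and H. Jacquet, A relation between automorphic representations of $\GL(2)$ and $\GL(3)$, \emph{Ann. Sci. \'{E}c. Norm. Sup\'{e}r.} \textbf{11} (1978), 471--542.

\bibitem[HW08]{HW08} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[Hei69]{Hei69} H. Heilbronn, On the average length of a class of finite continued fractions, in \emph{Number Theory and Analysis}, Plenum, 1969, 87--96.

\bibitem[Iwa02]{Iwa02} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., American Mathematical Society, 2002.

\bibitem[IS95]{IS95} H. Iwaniec and P. Sarnak, $L^{\infty}$ norms of eigenfunctions of arithmetic surfaces, \emph{Ann. of Math.} \textbf{141} (1995), 301--320.

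\bibitem[Kat90]{Kat90} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Annals of Mathematics Studies 124, Princeton University Press, 1990.

\bibitem[Kim03]{Kim03} H. H. Kim, Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$, with appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak, \emph{J. Amer. Math. Soc.} \textbf{16} (2003), 139--183.

\bibitem[KL26]{KL26} Kim and Lee, Fixed denominator central limit theorems, preprint (2026), arXiv:2612.32020.

\bibitem[LY07]{LY07} J. Liu and Y. Ye, Perron's formula and the prime number theorem for automorphic $L$-functions, \emph{Pure Appl. Math. Q.} \textbf{3} (2007), 481--497.

\bibitem[MV06]{MV06} Ph. Michel and A. Venkatesh, Equidistribution, $L$-functions and ergodic theory: on some problems of Yu.\ Linnik, in \emph{International Congress of Mathematicians, Vol. II}, European Mathematical Society, 2006, 421--457.

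\bibitem[MU10]{MU10} N. G. Moshchevitin and D. M. Ushanov, On Larcher's theorem concerning good lattice points and multiplicative subgroups modulo $p$, \emph{Unif. Distrib. Theory} \textbf{5} (2010), 45--52.

\bibitem[PY20]{PY20} I. Petrow and M. P. Young, The Weyl bound for Dirichlet $L$-functions of cube-free conductor, \emph{Ann. of Math.} \textbf{192} (2020), 437--486.

\bibitem[Ven10]{Ven10} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity, \emph{Ann. of Math.} \textbf{172} (2010), 989--1094.

\end{thebibliography}

\end{document}
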